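\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\tr}{tr}

\title{State Evolution for Linear Operator AMP from One Entropy Bound}
\author{Claude}
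\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the state evolution theorem of Rossetti, Nazer, and Reeves for linear operator approximate message passing (OpAMP). Once a little noise is added to the recursion, the entire trajectory has an explicit density. A single Gaussian calculation shows that the relative entropy of the state evolution law with respect to this density is small, and Talagrand's transport inequality turns that bound into the required coupling. The matrix is never conditioned on the iterates, no vectors are orthogonalized, and no earlier AMP result is used. The proof covers non-separable Lipschitz denoisers with full memory and allows singular covariances. It also bounds the normalized error by $O_{\mathrm p}(n^{-1/8})$.
\end{abstract}

\section{Introduction}

Approximate message passing (AMP) algorithms~\cite{DMM,BM} alternate between multiplying by a large matrix and applying a denoiser, and subtract a memory term at each step. If $d$ iterates are stored as the columns of an $n\times d$ matrix $X$, then a run of AMP is described by one equation,
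\begin{align}
X = Z F(X) - F(X)\Gamma . \label{eq:amp}
\end{align}
Here $Z$ is drawn from the Gaussian orthogonal ensemble $\GOE(n)$: it is symmetric, and its entries $Z_{ab}$, $a\le b$, are independent with law $\normal(0,(1+\delta_{ab})/n)$. The map $F$ is \emph{causal}, meaning that its $i$-th column depends only on the first $i-1$ columns of its argument. The $d\times d$ matrix $\Gamma$ of debiasing coefficients is strictly upper triangular. For the right choice of $\Gamma$, the trajectory $X$ is close to a Gaussian matrix $Y$ whose covariance is given by a recursion known as state evolution (SE).

Rossetti, Nazer, and Reeves~\cite{RNR} proved a version of this statement in which $Z$ passes through a different linear operator at every step. They reduce it to the theorem of Gerbelot and Berthier~\cite{GB}, whose proof conditions $Z$ on the past iterates one step at a time. They also need an argument with subsequences, and a duality between test functions and couplings. The purpose of this paper is to prove their theorem directly, treating all steps at once.

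\subsection{Overview of Main Results}

\paragraph*{The density of the trajectory.}
Add noise $\sigma W$ to the right side of~\eqref{eq:amp}, where $W$ has standard Gaussian entries. By causality, the density of the solution at a point $x$ is
\[
p(x)=\text{the density of the Gaussian matrix } ZF(x)+\sigma W, \text{ evaluated at } x+F(x)\Gamma .
\]
In this formula $x$ is fixed, so the dependence between the matrix and the iterates has disappeared.

\paragraph*{Entropy and transport.}
Let $\rho$ be the density of the SE process $Y$ for the noisy recursion. The relative entropy $\KL(\rho\,\|\,p)$ is an expectation over $Y$, so nothing about $X$ has to be known to bound it. It is controlled by the distances of two $d\times d$ matrices from their targets. The SE equation says that the first target is the mean, and the formula for $\Gamma$ says the same of the second. Hence the entropy is $o(n)$. By Talagrand's inequality, a small perturbation of $(Z,W)$ then makes the noisy trajectory \emph{exactly} Gaussian, and Lipschitz stability finishes the proof.

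\paragraph*{Singular covariances.}
The noise also makes every covariance invertible. To remove it, we write SE as an equation $Y=JF(Y)+\sigma W$ for an isometry $J$ of a Hilbert space. The memory term is then $J^*F(Y)$, so both the process and the memory term move by $O(\sigma\sqrt n)$ when the noise is switched off. Taking $\sigma=n^{-1/8}$ gives a rate that does not depend on the conditioning of the covariance.

\subsection{Related Work}

The conditioning method is due to Bolthausen~\cite{Bol} and to Bayati and Montanari~\cite{BM}. It was extended to non-separable denoisers in~\cite{BMN,GB}. Constructive forms of it extract independent Gaussian vectors along a Gram--Schmidt basis~\cite{Lu,LW,CSX}. The recent cavity proof in~\cite{DGPZ} avoids conditioning but concerns coordinatewise denoisers.

The closest work, and the simplest earlier proof we know for non-separable denoisers, is that of Reeves~\cite{Reeves}. It builds an adapted orthogonal basis, corrects the products of $Z$ with this basis using a second GOE matrix, proves that the results are independent Gaussian vectors, and compares the basis with a Cholesky factorization of the SE covariance. Lemma~\ref{lem:entropy} and Talagrand's inequality replace these four steps. We take from~\cite{Reeves} the plan of applying concentration only to the comparison process and concluding by stability. The bounds in~\cite{Reeves} require a positive definite covariance and depend on its smallest eigenvalue, so they do not by themselves imply Theorem~\ref{thm:opamp}. For well-conditioned covariances they give the better rate $n^{-1/2}$.

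Several ingredients have earlier sources. Averaging the path density of a noisy system over Gaussian couplings is the starting point of the large deviation approach to mean-field dynamics~\cite{BAG,MS}. Berthier et al.~\cite{BMN} remove degeneracy by a small random perturbation. Panahi~\cite{Panahi} also adds noise and treats the whole trajectory at once, as the zero of a Gaussian process, and then uses a Gordon-type comparison. The interpretation of the memory term as an adjoint appears in~\cite[Lemma~L.3]{Yang}, and in diagrammatic form in~\cite{JP}. The change of measure in Appendix~\ref{sec:proof_full} is the usual device for passing a transport inequality through a map~\cite{DGW}. Relative entropy and Gaussian transport also appear in the work of Zhang and Li~\cite{ZL} on state evolution for iterated linear programs. The reductions in Appendix~\ref{sec:proofs} are the changes of variables of~\cite{RNR}, which we verify again. The contribution here is the entropy calculation and the proof built around it.

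\section{Linear Operator AMP}

This section states the theorem of~\cite{RNR}, with a rate added. Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean (for matrices, Frobenius) norm and inner product, and $\|\xi\|_{L^r}=(\E\|\xi\|^r)^{1/r}$. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends only on the number of steps and on the constants in the assumptions.

Let $Z\sim\GOE(n)$ and $x_{<t}=(x_0,\dots,x_{t-1})$. The OpAMP recursion is
\begin{align}
x_t=\cL_t(Z)f_t(x_{<t})-\sum_{s<t}B_{ts}f_s(x_{<s}),
\qquad \cL_t(Z)=\sum_{k=1}^K L_{tk}ZR_{tk}, \label{eq:opamp}
\end{align}
where $f_0\in\bbR^n$ and the $n\times n$ matrices $L_{tk},R_{tk},B_{ts}$ are deterministic. Its SE is the centered Gaussian process $\{y_t\}$ defined recursively, for all $s,t\ge0$, by
\begin{align}
\cov(y_s,y_t)=\sum_{l,k=1}^K q_{sltk}L_{sl}L_{tk}^\top,
\qquad q_{sltk}=\frac1n\E\langle R_{sl}f_s(y_{<s}),R_{tk}f_t(y_{<t})\rangle . \label{eq:se}
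\end{align}

\begin{assumption}\label{ass:f}
The Lipschitz constant of $f_t\colon\bbR^{n\times t}\to\bbR^n$ and the ratio $\|f_t(0)\|/\sqrt n$ are bounded uniformly in $n$.
\end{assumption}

\begin{assumption}\label{ass:L}
The number $K$ and the norms $\|L_{tk}\|_\op$, $\|R_{tk}\|_\op$ are bounded uniformly in $n$.
\end{assumption}

\begin{theorem}\label{thm:opamp}
Under Assumptions~\ref{ass:f} and~\ref{ass:L}, run~\eqref{eq:opamp} with
\begin{align}
B_{ts}=\sum_{k,l=1}^K\frac1n\tr\big(R_{tk}\,\E[\sD_sf_t(y_{<t})]\,L_{sl}\big)\,L_{tk}R_{sl}, \label{eq:B}
\end{align}
where $\sD_s$ is the Jacobian in the argument with index $s$. For each fixed $T$, the iterates and the SE process can be coupled so that
\[
\frac{\|x_{\le T}-y_{\le T}\|}{\sqrt n}=O_{\mathrm p}(n^{-1/8}).
\]
In particular, the left side tends to zero in probability as $n\to\infty$.
\end{theorem}

\begin{remark}\label{rem:jac}
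If a Lipschitz map $f$ is almost surely differentiable at a centered Gaussian vector $y$, then $\sD f(y)$ is the ordinary Jacobian. This is automatic when $y$ has a density. Otherwise the Jacobian may not exist, and we allow any measurable matrix with $\|\sD f(y)\|_\op\lesssim1$ that almost surely agrees with the derivative of $f$ along the support of $y$. The support is a linear subspace, and the derivative along it exists by Rademacher's theorem. The theorem holds for every such choice.
\end{remark}

\begin{remark}
Equation~\eqref{eq:se} includes the initial step, as it does in the proof in~\cite{RNR}. When $\cL_0(Z)=Z$, it gives the starting value $\cov(y_0)=\frac1n\|f_0\|^2\Id_n$ displayed there.
\end{remark}

\subsection{Autoregressive and Projection AMP}

The other two Gaussian approximation theorems in~\cite[Section~2]{RNR} concern the recursion
\begin{align}
x_t=\cL_t(Z)f_t(x_{t-1})+\sum_{s<t}A_{ts}x_s-\sum_{s<t}B_{ts}f_s(x_{s-1}). \label{eq:ar}
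\end{align}
Projection AMP is the case $\cL_t(Z)=\Pi_tZ$ and $A_{t,t-1}=\Id_n-\Pi_t$, with all other $A_{ts}$ zero. Define $C_{tt}=\Id_n$ and $C_{ts}=\sum_{r=s}^{t-1}A_{tr}C_{rs}$ for $s<t$.

\begin{corollary}\label{cor:ar}
Suppose that Assumptions~\ref{ass:f} and~\ref{ass:L} hold and $\|A_{ts}\|_\op\lesssim1$. The conclusion of Theorem~\ref{thm:opamp} holds for~\eqref{eq:ar} after the following substitutions. Replace $f_t(y_{<t})$ by $f_t(y_{t-1})$ in $q_{sltk}$, replace $\sD_sf_t(y_{<t})$ by $\sD f_t(y_{t-1})C_{t-1,s}$ in~\eqref{eq:B}, and take
\[
\cov(y_s,y_t)=\sum_{s'\le s,\;t'\le t}\ \sum_{l,k=1}^K q_{s'lt'k}\,C_{ss'}L_{s'l}(C_{tt'}L_{t'k})^\top .
\]
\end{corollary}

Appendix~\ref{sec:full} treats the recursion~\eqref{eq:amp} and contains the whole argument. Appendix~\ref{sec:proofs} translates the result into the notation of this section.

\appendix

\section{Full-Memory AMP}\label{sec:full}

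Fix $d$, and let $F\colon\bbR^{n\times d}\to\bbR^{n\times d}$ be causal, with Lipschitz constant $\lesssim1$ and $\|F(0)\|\lesssim\sqrt n$. A subscript on an $n\times d$ matrix selects a column. For $\sigma\in[0,1]$, the SE with noise level $\sigma$ is the centered Gaussian matrix $Y^\sigma$ with $\cov(Y_i^\sigma,Y_j^\sigma)=\Sigma^\sigma_{ij}\Id_n$, where
\begin{align}
\Sigma^\sigma=\frac1n\E\big[F(Y^\sigma)^\top F(Y^\sigma)\big]+\sigma^2\Id_d . \label{eq:sesigma}
\end{align}
By causality, this equation determines $\Sigma^\sigma$ one leading block at a time. The debiasing matrix $\Gamma^\sigma$ has entries $\Gamma^\sigma_{ji}=\frac1n\tr\E[\sD_jF_i(Y^\sigma)]$ for $j<i$, and zeros elsewhere. Note that $\|\Gamma^\sigma\|\lesssim1$.

\begin{theorem}\label{thm:full}
The solution of $X=ZF(X)-F(X)\Gamma^0$, with $Z\sim\GOE(n)$, can be coupled with $Y^0$ so that $\|X-Y^0\|/\sqrt n=O_{\mathrm p}(n^{-1/8})$.
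\end{theorem}

\subsection{Prior Results for Gaussian Measures}

We use four standard facts. Below, $G$ is a standard Gaussian vector in a Euclidean space of any dimension.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:stein} \emph{Stein's lemma.} If $(y,v)$ is centered Gaussian and $f$ is Lipschitz, then $\E\langle v,f(y)\rangle=\tr\big(\E[\sD f(y)]\,\E[yv^\top]\big)$. The range of $\E[yv^\top]$ lies in the support of $y$, so any Jacobian allowed by Remark~\ref{rem:jac} may be used.
\item\label{g:poincare} \emph{Poincar\'e's inequality in $L^4$}~\cite{Pisier}. For locally Lipschitz real functions $\varphi$, we have $\|\varphi(G)-\E\varphi(G)\|_{L^4}\le c\|\nabla\varphi(G)\|_{L^4}$, where $c$ is a universal constant.
\item\label{g:tal} \emph{Talagrand's inequality}~\cite{Tal}. If the law of $G'$ has relative entropy $h$ with respect to the law of $G$, then there is a coupling with $\E\|G-G'\|^2\le2h$.
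\item\label{g:norm} \emph{Norm of the GOE}~\cite{DS}. $\mathbb P[\|Z\|_\op\le3]\to1$ as $n\to\infty$.
\end{enumerate}
If $v$ is centered and jointly Gaussian with $Y^\sigma$, and every $\cov(Y_j^\sigma,v)$ is a multiple of $\Id_n$, then~\ref{g:stein} reads
\begin{align}
\E\langle v,F_i(Y^\sigma)\rangle=\sum_{j}\Gamma^\sigma_{ji}\,\E\langle v,Y^\sigma_j\rangle . \label{eq:stein}
\end{align}

\subsection{Effect of the Noise on State Evolution}

\begin{lemma}\label{lem:noise}
For $\sigma\in[0,1]$ we have $\|Y^\sigma\|_{L^2}\lesssim\sqrt n$, and there is a coupling under which
\[
\|Y^\sigma-Y^0\|_{L^2}+\|F(Y^\sigma)(\Gamma^\sigma-\Gamma^0)\|_{L^2}\lesssim\sigma\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_d,g_1,g_2,\dots$ be independent $\normal(0,\Id_n)$ vectors. Let $\cH$ be the separable Hilbert space of square-integrable $\bbR^n$-valued functions of them, with inner product $(a,b)=\frac1n\E\langle a,b\rangle$. Choose an orthonormal basis $e_1,e_2,\dots$ of $\cH$ and set
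\[
Ja=\sum_m(a,e_m)\,g_m .
\]
The coefficients are deterministic. So the vectors $Ja$, $a\in\cH$, are jointly Gaussian, centered and independent of $W$, with $\cov(Ja,Jb)=(a,b)\Id_n$. In particular, $J\colon\cH\to\cH$ is an isometry. Define, column by column,
\[
Y^\sigma=JF(Y^\sigma)+\sigma W .
\]
This matrix is Gaussian and satisfies~\eqref{eq:sesigma}, so we have realized the SE for all $\sigma$ on one space. Since $J$ is an isometry and $F$ is causal and Lipschitz,
\[
\|Y_i^\sigma\|_{L^2}\lesssim\sqrt n+\sum_{j<i}\|Y_j^\sigma\|_{L^2},
\qquad
\|Y_i^\sigma-Y_i^0\|_{L^2}\lesssim\sigma\sqrt n+\sum_{j<i}\|Y_j^\sigma-Y_j^0\|_{L^2}.
\]
Iterating gives $\|Y^\sigma\|_{L^2}\lesssim\sqrt n$ and $\|Y^\sigma-Y^0\|_{L^2}\lesssim\sigma\sqrt n$.

Next, \eqref{eq:stein} with $v=Ja$ gives $(Ja,F_i(Y^\sigma))=\sum_j\Gamma^\sigma_{ji}\,(a,F_j(Y^\sigma))$ for all $a\in\cH$. That is, $J^*F(Y^\sigma)=F(Y^\sigma)\Gamma^\sigma$. Using this at noise levels $\sigma$ and $0$,
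\[
F(Y^\sigma)(\Gamma^\sigma-\Gamma^0)=J^*\big[F(Y^\sigma)-F(Y^0)\big]-\big[F(Y^\sigma)-F(Y^0)\big]\Gamma^0 .
\]
Both terms have $L^2$ norm $\lesssim\sigma\sqrt n$, because $J^*$ is a contraction and $\|\Gamma^0\|\lesssim1$.
\end{proof}

\subsection{The Entropy Bound}

Fix $\sigma\in(0,1]$, and let $W$ be an $n\times d$ standard Gaussian matrix independent of $Z$. Write $\Phi(Z,W)$ for the solution, computed column by column, of the noisy recursion
\begin{align}
X=ZF(X)-F(X)\Gamma^\sigma+\sigma W . \label{eq:noisy}
\end{align}

\begin{lemma}\label{lem:entropy}
The matrix $\Phi(Z,W)$ has a positive density $p$. If $\rho$ is the density of $Y^\sigma$, then
\[
\KL(\rho\,\|\,p)\lesssim\sigma^{-2}\sqrt n+\sigma^{-4}.
\]
\end{lemma}

\begin{proof}
We drop the superscript $\sigma$.

\emph{The density.} Let $\phi$ be the density of $\sigma W$. For fixed $Z$, each column in~\eqref{eq:noisy} is a function of the earlier columns plus fresh noise, so the solution has density $\phi(x+F(x)\Gamma-ZF(x))$. Averaging over $Z$ shows that $p(x)$ is the density of $ZF(x)+\sigma W$ at the point $x+F(x)\Gamma$. Write $F=F(x)$. For an $n\times n$ matrix $M$ we have $\var\langle Z,M\rangle=\frac1n(\|M\|^2+\tr M^2)$. Taking $M=HF^\top$, we find that the centered Gaussian matrix $ZF+\sigma W$ has covariance operator
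\[
\cC H=HS+\frac1nFH^\top F\quad(H\in\bbR^{n\times d}),
\qquad\text{where } S=\frac1nF^\top F+\sigma^2\Id_d .
\]
Because of the term $\sigma W$, all eigenvalues of $\cC$ are at least $\sigma^2$. The covariance operator of $Y$ is $\cC_0H=H\Sigma$. From now on take $x=Y$, and put $U=Y+F\Gamma$ and $V=Y\Sigma^{-1}$. Then
\begin{align}
2\,\KL(\rho\,\|\,p)=\E\log\det(\cC_0^{-1}\cC)+\E\big[\langle U,\cC^{-1}U\rangle-\langle Y,V\rangle\big]. \label{eq:kl}
\end{align}
The SE equation~\eqref{eq:sesigma}, and~\eqref{eq:stein} applied to the columns of $V$, say precisely that
\begin{align}
\E S=\Sigma,\qquad \frac1n\E[V^\top F]=\Gamma . \label{eq:means}
\end{align}

\emph{The determinant.} The map $H\mapsto HS\Sigma^{-1}$ has trace $n\tr(S\Sigma^{-1})$. The map $H\mapsto\frac1nFH^\top F\Sigma^{-1}$ has trace $\frac1n\tr(F^\top F\Sigma^{-1})\le\tr(S\Sigma^{-1})$. Applying $\log\lambda\le\lambda-1$ to the $nd$ positive eigenvalues of $\cC_0^{-1}\cC$ gives
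\[
\E\log\det(\cC_0^{-1}\cC)\le(n+1)\,\E\tr(S\Sigma^{-1})-nd=d .
\]

\emph{The quadratic form.} The matrix $V$ nearly solves $\cC V=U$. The error is
\begin{align}
\Delta\coloneqq U-\cC V=V(\Sigma-S)+F\Big(\Gamma-\frac1nV^\top F\Big). \label{eq:delta}
\end{align}
Substituting $\cC^{-1}U=V+\cC^{-1}\Delta$ gives
\[
\langle U,\cC^{-1}U\rangle-\langle Y,V\rangle=\langle F\Gamma,V\rangle+\langle V,\Delta\rangle+\langle\Delta,\cC^{-1}\Delta\rangle .
\]
By~\eqref{eq:means}, the first term on the right has mean $n\tr(\Gamma^2)$, which is zero because $\Gamma$ is strictly triangular. Therefore
\begin{align}
2\,\KL(\rho\,\|\,p)\le d+\|V\|_{L^2}\|\Delta\|_{L^2}+\sigma^{-2}\|\Delta\|_{L^2}^2 . \label{eq:kl2}
\end{align}

\emph{The size of $\Delta$.} Write $Y=G\Sigma^{1/2}$ and $V=G\Sigma^{-1/2}$ with $G$ standard Gaussian. We have $\|\Sigma\|_\op\lesssim1$ by Lemma~\ref{lem:noise}, and $\|\Sigma^{-1/2}\|_\op\le\sigma^{-1}$ by~\eqref{eq:sesigma}. As functions of $G$, both $F$ and $\sigma V$ therefore have Lipschitz constant $\lesssim1$ and norm $\lesssim\sqrt n+\|G\|$. So every entry of $S$ and of $\frac\sigma nV^\top F$ has a gradient of norm $\lesssim(\sqrt n+\|G\|)/n$. Since $\|G\|_{L^4}\lesssim\sqrt n$, we obtain from~\ref{g:poincare} and~\eqref{eq:means} that
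\[
\|F\|_{L^4}+\sigma\|V\|_{L^4}\lesssim\sqrt n,
\qquad
\|\Sigma-S\|_{L^4}+\sigma\Big\|\Gamma-\frac1nV^\top F\Big\|_{L^4}\lesssim\frac1{\sqrt n}.
\]
Cauchy--Schwarz in~\eqref{eq:delta} gives $\|\Delta\|_{L^2}\lesssim\sigma^{-1}$, and the lemma follows from~\eqref{eq:kl2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}\label{sec:proof_full}

Take $\sigma=n^{-1/8}$, so that Lemma~\ref{lem:entropy} gives $\KL(\rho\,\|\,p)\lesssim n\sigma^2$.

Let $(Z',W')$ have density $(\rho/p)\circ\Phi$ with respect to the law of $(Z,W)$. Then $Y\coloneqq\Phi(Z',W')$ has density $\rho$, and the relative entropy of $(Z',W')$ with respect to $(Z,W)$ is $\E\log(\rho/p)(Y)=\KL(\rho\,\|\,p)$. The pair $(\sqrt{n/2}\,Z,W)$ is standard Gaussian for the Frobenius norm on the space of pairs whose first component is symmetric. By~\ref{g:tal}, there is a coupling with
\[
\frac n2\,\E\|Z-Z'\|^2+\E\|W-W'\|^2\lesssim n\sigma^2 .
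\]
In particular, $\|Z-Z'\|_{L^2}\lesssim\sigma$ and $\|W'\|_{L^2}\lesssim\sqrt n$.

Since $Y$ solves~\eqref{eq:noisy} with inputs $(Z',W')$, it solves the original recursion up to an error:
\[
Y=ZF(Y)-F(Y)\Gamma^0+\cE,
\qquad
\cE=(Z'-Z)F(Y)+\sigma W'-F(Y)(\Gamma^\sigma-\Gamma^0).
\]
As $Y$ has the law of $Y^\sigma$, Lemma~\ref{lem:noise} and Cauchy--Schwarz give $\E\|\cE\|\lesssim\sigma\sqrt n$. Now subtract the equation $X=ZF(X)-F(X)\Gamma^0$, with the same $Z$. On the event $\|Z\|_\op\le3$,
\[
\|X_i-Y_i\|\lesssim\|\cE_i\|+\sum_{j<i}\|X_j-Y_j\|,
\qquad\text{and hence}\qquad \|X-Y\|\lesssim\|\cE\| .
\]
By~\ref{g:norm} and Markov's inequality, $\|X-Y\|=O_{\mathrm p}(\sigma\sqrt n)$. Finally, draw $Y^0$ from its conditional law given $Y^\sigma=Y$ under the coupling of Lemma~\ref{lem:noise}. Then $\|Y-Y^0\|_{L^2}\lesssim\sigma\sqrt n$, and the triangle inequality completes the proof. \qed

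\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:opamp}}

Let $d=(T+1)K$, and index columns by the pairs $(t,k)$ in lexicographic order. Define
\[
\Lambda_tX=\sum_{k=1}^KL_{tk}X_{tk},
\qquad
F_{tk}(X)=R_{tk}f_t(\Lambda_0X,\dots,\Lambda_{t-1}X).
\]
By Assumptions~\ref{ass:f} and~\ref{ass:L}, the maps $\Lambda_t$ have norm $\lesssim1$ and $F$ satisfies the hypotheses of Appendix~\ref{sec:full}.

Put $y_t=\Lambda_tY^0$. Equation~\eqref{eq:sesigma} with $\sigma=0$ says that $\Sigma^0_{sl,tk}=q_{sltk}$, so $\{y_t\}$ is the SE process~\eqref{eq:se}. The linear map $(\Lambda_s)_{s<t}$ carries the support of $Y^0$ onto that of $y_{<t}$. The chain rule therefore gives a Jacobian of $F$ that is allowed by Remark~\ref{rem:jac}, and with it
\[
\Gamma^0_{sl,tk}=\frac1n\tr\big(R_{tk}\,\E[\sD_sf_t(y_{<t})]\,L_{sl}\big)\quad\text{for } s<t,
\]
while $\Gamma^0_{sl,tk}=0$ for $s\ge t$. Thus~\eqref{eq:B} reads $B_{ts}=\sum_{k,l}\Gamma^0_{sl,tk}L_{tk}R_{sl}$. Applying $\Lambda_t$ to $X=ZF(X)-F(X)\Gamma^0$ now shows that $x_t=\Lambda_tX$ solves~\eqref{eq:opamp}. Hence $\|x_{\le T}-y_{\le T}\|\lesssim\|X-Y^0\|$, and Theorem~\ref{thm:full} gives the result. \qed

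\subsection{Proof of Corollary~\ref{cor:ar}}

Put $\tilde x_t=x_t-\sum_{s<t}A_{ts}x_s$, so that $x_t=\sum_{s\le t}C_{ts}\tilde x_s$ with $\|C_{ts}\|_\op\lesssim1$. Then $\{\tilde x_t\}$ solves~\eqref{eq:opamp} with denoisers $\tilde f_t(\tilde x_{<t})=f_t(\sum_{s<t}C_{t-1,s}\tilde x_s)$. These satisfy Assumption~\ref{ass:f}, and $\sD_s\tilde f_t=(\sD f_t)\,C_{t-1,s}$. Theorem~\ref{thm:opamp} couples $\{\tilde x_t\}$ with its SE process $\{\tilde y_t\}$. The process $y_t=\sum_{s\le t}C_{ts}\tilde y_s$ has the stated covariance, and $\|x_{\le T}-y_{\le T}\|\lesssim\|\tilde x_{\le T}-\tilde y_{\le T}\|$. \qed

\end{document}
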